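# A short proof of soundness and completeness for first-order logic with dependent sorts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palmgren proved that dependently sorted first-order logic (DFOL) is sound and complete for hyperdoctrines over categories with families. We give a short, self-contained, constructive proof. Formulas are built directly as a presheaf by iterating one functor. Their substitution laws, the Beck–Chevalley conditions and the naturality of their interpretation then hold by construction. We also remove the assumption that symbols have no hidden arguments.

## 1. Introduction

**Previous results.** Makkai [M] developed first-order logic with dependent sorts, without function symbols, and described its syntax as a fibration. Belo [Be], following Aczel, allowed function symbols.

Palmgren [P] introduced hyperdoctrines over categories with families (cwfs) and proved soundness and completeness for DFOL [P, Theorems 8.6 and 8.8–8.10]. He also showed that the structure underlying a model can be specified one symbol at a time [P, Lemma 6.1, Theorems 6.3 and 6.4]. His soundness and extension theorems assume *regular* signatures, in which all arguments are written out. I know of no simpler earlier proof of these results for this calculus.

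There are two closely related later results.

- Bardomiano Martínez and Henry [BH, Theorem 2.23] prove initiality for a classical infinitary logic without predicate symbols over a generalized algebraic theory. They define substitution by recursion on formulas and then verify the universal property. They also note that general algebra supplies an initial object, although that argument does not identify it with a given calculus.
- Bezem, Coquand, Dybjer and Escardó [BCDE] construct initial cwfs as quotients of a different syntax, with explicit substitutions.

**What is new.** We prove Palmgren's soundness and completeness theorem in full, as Theorem 1. Its logical content is reduced to two short lemmas that hold over any cwf (Section 3). Neither needs a case distinction on connectives, quantifiers or inference rules. Theorem 2 recovers his results on specifying structures.

Both theorems are proved without regularity. They therefore also cover Palmgren's principal example, the theory of categories, in which $g\circ f$ and $f=g$ hide their object arguments.

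**Credit.** The tools are known, and the contribution is their use to shorten this proof.

- Syntax as an initial algebra in presheaves comes from Fiore, Plotkin and Turi [FPT]. The chain construction is Adámek's [Ad].
- The functor $\partial$ below, and the reading of substitution laws as naturality, are used by Awodey [Aw] for type formers.
- Logic over an abstract system of contexts was proposed by Aczel [Ac].
- Section 5 uses Streicher's method of partial interpretation [S].
- Lemmas 5 and 6 have counterparts in [P] and are proved again here.

The only result used without proof is the Yoneda lemma. As in [P], the reasoning is constructive and uses no power sets.

## 2. Definitions and statements

The definitions are those of [P], in lighter notation. In any presheaf, the restriction of an element $u$ along an arrow $h$ is written $uh$.

### Categories with families

A *cwf* [D] is a category with a chosen terminal object $1$, presheaves $\mathrm{Ty}$ and $\mathrm{Tm}$, and a natural map $\mathrm{Tm}\to\mathrm{Ty}$. We write $t:A$ when this map sends $t$ to $A$.

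For each $A\in\mathrm{Ty}(X)$ there are a chosen object $X.A$, an arrow $p:X.A\to X$ and a term $v:Ap$. For every $h:Y\to X$ and $t:Ah$ there must be a unique arrow $\langle h,t\rangle:Y\to X.A$ with
$$p\langle h,t\rangle=h,\qquad v\langle h,t\rangle=t.$$

A *cwf morphism* $F$ is a functor, with natural maps on types and terms, that strictly preserves typing, $1$, $X.A$, $p$ and $v$. By uniqueness it also preserves $\langle h,t\rangle$.

Put $h.A=\langle hp,v\rangle:Y.Ah\to X.A$. Then
$$\mathrm{id}.A=\mathrm{id},\qquad (hk).A=(h.A)(k.Ah),\qquad F(h.A)=Fh.FA, \tag{1}$$
because the two sides of each equation agree under $p$ and under $v$.

### Hyperdoctrines

A *hyperdoctrine* over a cwf is a presheaf $P$ equipped with:

- operations $\top,\bot,\wedge,\vee,\to$ and a relation $\le$ on each $P(X)$;
- operations $\forall_A,\exists_A:P(X.A)\to P(X)$ for each $A\in\mathrm{Ty}(X)$.

These must satisfy two conditions.

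**(N)** The operations commute with restriction. For $Q\in\{\forall,\exists\}$ this means the Beck–Chevalley condition
$$(Q_A\chi)h=Q_{Ah}\bigl(\chi\,(h.A)\bigr).$$

**(E)** The following rules hold for $\phi,\psi,\theta\in P(X)$, $\chi\in P(X.A)$ and $h:Y\to X$:
$$
\begin{gathered}
\phi\le\phi,\qquad \phi\le\theta,\ \theta\le\psi\ \Rightarrow\ \phi\le\psi,\qquad \bot\le\phi,\qquad\phi\le\top,\\
\phi\wedge\psi\le\phi,\qquad \phi\wedge\psi\le\psi,\qquad \theta\le\phi,\ \theta\le\psi\ \Rightarrow\ \theta\le\phi\wedge\psi,\\
\phi\le\phi\vee\psi,\qquad \psi\le\phi\vee\psi,\qquad \phi\le\theta,\ \psi\le\theta\ \Rightarrow\ \phi\vee\psi\le\theta,\\
\theta\wedge\phi\le\psi\iff\theta\le(\phi\to\psi),\qquad \phi\le\psi\ \Rightarrow\ \phi h\le\psi h,\\
\phi p\le\chi\iff\phi\le\forall_A\chi,\qquad \chi\le\phi p\iff\exists_A\chi\le\phi.
\end{gathered}
$$

Thus $P$ is a presheaf of Heyting prealgebras whose quantifiers are adjoint to restriction along $p$, as in [P, §7]. The quantifiers are monotone because they are adjoints. Antisymmetry is not required.

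For a cwf morphism $F$, an *$F$-based morphism* of hyperdoctrines is a natural family of monotone maps $G:P(X)\to P'(FX)$ that preserves $\top,\bot,\wedge,\vee,\to$ and satisfies $G(Q_A\chi)=Q_{FA}(G\chi)$.

### Types and terms

As in Palmgren's theorem [P, §8.1], the $k$th variable of every context is a fixed variable $x_k$.

*Raw terms* are built from variables and function symbols. A *raw type* is a type symbol applied to raw terms. A *precontext* is a list $\Gamma=(A_1,\dots,A_n)$ of raw types in which $A_k$ uses only $x_1,\dots,x_{k-1}$. We write $\Gamma.A$ for $\Gamma$ with $A$ appended, and $\bar x$ for its list of variables.

Let $E[\bar a]$ be the result of simultaneously replacing each $x_k$ by $a_k$. Types and terms have no binders, so the usual first-order identities hold:
$$x_k[\bar a]=a_k,\qquad E[\bar x]=E,\qquad E[\bar b][\bar a]=E[\bar b[\bar a]]. \tag{2}$$

Each type, function or predicate symbol $s$ has one *declaration*. This gives a precontext $\Gamma_s$ and an increasing list of *visible* positions. A position $k$ may be hidden only if $x_k$ occurs in a later type of $\Gamma_s$. The declaration of a function symbol $f$ also gives a raw type $U_f$ in the variables of $\Gamma_f$.

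We write $s\{\bar a\}$ for $s$ applied to the visible entries of $\bar a$. A declaration is *regular* if all positions are visible.

The judgements are "$\Gamma$ is a context", $\Gamma\vdash A$ ("$A$ is a type") and $\Gamma\vdash a:A$. For $\Gamma=(A_1,\dots,A_n)$, a *context map* $\bar a:\Delta\to\Gamma$ abbreviates the $n+2$ judgements that $\Delta$ and $\Gamma$ are contexts and that $\Delta\vdash a_k:A_k[\bar a]$ for each $k$. The rules are as follows.

- **R1.** The empty list is a context.
- **R2.** If $\Gamma$ is a context and $\Gamma\vdash A$, then $\Gamma.A$ is a context.
- **R3.** If $\Gamma=(A_1,\dots,A_n)$ is a context, then $\Gamma\vdash x_k:A_k$.
- **R4.** If $S$ is a type symbol and $\bar a:\Delta\to\Gamma_S$, then $\Delta\vdash S\{\bar a\}$.
- **R5.** If $f$ is a function symbol, $\bar a:\Delta\to\Gamma_f$ and $\Delta\vdash U_f[\bar a]$, then $\Delta\vdash f\{\bar a\}:U_f[\bar a]$.

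These rules only produce expressions whose variables belong to their context.

A *signature* $\Sigma$ is a set of declarations for which every $\Gamma_s$ is a context and every $\Gamma_f\vdash U_f$ is derivable. It need not be finite or ordered.

### Formulas and provability

The *formulas* in a context $\Gamma$ of length $n$ are generated by:

- the atoms $R\{\bar a\}$, for a predicate symbol $R$ and $\bar a:\Gamma\to\Gamma_R$;
- the constants $\top,\bot$ and the connectives $\wedge,\vee,\to$;
- the formulas $Q_A\chi=(Qx_{n+1}{:}A)\chi$, for $\Gamma\vdash A$ and a formula $\chi$ in $\Gamma.A$.

Substitution along $\bar a:\Delta\to\Gamma$, where $\Delta$ has length $m$, is ordinary substitution on atoms and commutes with the constants and connectives. On quantifiers it is defined by
$$(Q_A\chi)[\bar a]=Q_{A[\bar a]}\bigl(\chi[\bar a,x_{m+1}]\bigr). \tag{3}$$

A *sequent* is a pair $(\phi,\psi)$ of formulas in a common context, and a *theory* $T$ is a set of sequents. The inference rules of DFOL are exactly the rules (E), with restriction read as substitution and $p$ as $(x_1,\dots,x_n):\Gamma.A\to\Gamma$. *Provability*, written $\le_T$, is the least relation that contains $T$ and is closed under these rules.

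### The theorems

**Theorem 1 (soundness and completeness).** *Let $\Sigma$ be any signature and $T$ any theory over it.*

*(a) Contexts, context maps, types and terms form a cwf $\mathcal F_\Sigma$. Formulas, ordered by $\le_T$, form a hyperdoctrine $H_T$ over $\mathcal F_\Sigma$.*

*(b) Let $F:\mathcal F_\Sigma\to\mathcal C$ be a cwf morphism and $P$ a hyperdoctrine over $\mathcal C$. Let $R^*\in P(F\Gamma_R)$ be given for each predicate symbol $R$. There is a unique $F$-based morphism $G:H_\emptyset\to P$ with $G(R\{\bar x\})=R^*$ for all $R$.*

*(c) This $G$ is a model of $T$, that is, an $F$-based morphism $H_T\to P$, if and only if $G\phi\le G\psi$ for all $(\phi,\psi)\in T$. Every model of $T$ arises in this way.*

*(d) We have $\phi\le_T\psi$ if and only if $G\phi\le G\psi$ in every model of $T$. The identity of $H_T$ is a model that satisfies exactly the provable sequents.*

**Theorem 2 (specifying structures).**

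*(a) A cwf morphism $F:\mathcal F_\Sigma\to\mathcal C$ is determined by its values on $\Gamma_s$ and $s\{\bar x\}$, for the type and function symbols $s$.*

*(b) Let $\Sigma'$ extend $\Sigma$ by one type or function symbol $r$. Assume that $\Gamma_r$ is a context over $\Sigma$ and, for a function symbol, that $\Gamma_r\vdash U_r$ over $\Sigma$. Let $e$ be a type over $F\Gamma_r$, or a term of type $FU_r$, respectively. Then $F$ has a unique extension to a cwf morphism $\mathcal F_{\Sigma'}\to\mathcal C$ that sends $r\{\bar x\}$ to $e$.*

Theorem 1 does not depend on Theorem 2.

## 3. Two lemmas over an arbitrary cwf

Fix a small cwf. For a presheaf $P$, define
$$\partial P(X)=\{(A,\chi): A\in\mathrm{Ty}(X),\ \chi\in P(X.A)\},\qquad (A,\chi)h=\bigl(Ah,\ \chi\,(h.A)\bigr).$$
This is a presheaf by (1). A natural map $G:P\to P'$ induces a natural map $\partial P\to\partial P'$ by $(A,\chi)\mapsto(A,G\chi)$. Hence
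$$\Phi P=\mathbf 1+\mathbf 1+P^2+P^2+P^2+\partial P+\partial P$$
defines a functor on presheaves. Here $\mathbf 1$ is the one-point presheaf, and sums and products are pointwise. The seven summands stand for $\top,\bot,\wedge,\vee,\to,\forall,\exists$.

An *algebra* is a presheaf $P$ with a natural map $\alpha:\Phi P\to P$. This is precisely a choice of the seven operations satisfying (N). A *homomorphism* is a natural map that preserves the operations.

An *entailment* on an algebra is a family of relations satisfying (E). A hyperdoctrine is therefore an algebra with an entailment.

**Lemma 3.** *Let $K$ be a presheaf. Put*
$$L_0=\emptyset,\qquad L_{n+1}=K+\Phi L_n,\qquad L=\bigcup_nL_n.$$
*Then $L$ is an algebra, and every natural map $g$ from $K$ to an algebra $(P,\alpha)$ extends uniquely to a homomorphism $G:L\to P$.*

*Proof.* The functor $\Phi$ preserves inclusions, so the $L_n$ form an increasing chain of presheaves. An element of $\Phi L$ involves at most two elements of $L$, so it lies in some $\Phi L_n$. Thus $L=K+\Phi L$, and the second injection makes $L$ an algebra.

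A natural map $G$ is a homomorphism extending $g$ exactly when
$$G=[\,g,\ \alpha\circ\Phi G\,]:K+\Phi L\to P.$$
This forces its restrictions to the $L_n$ to be the empty map $G_0$ and the maps $G_{n+1}=[\,g,\ \alpha\circ\Phi G_n\,]$.

Conversely, these $G_n$ are natural, being built from natural maps. By induction each extends the previous one, and their union solves the equation. ∎

For a set $T$ of pairs of elements, each pair lying in one $L(X)$, let $\le_T$ be the entailment on $L$ generated inductively by $T$.

**Lemma 4.** *A homomorphism $G$ from $L$ to a hyperdoctrine $P$ is monotone for $\le_T$ if and only if $G\phi\le G\psi$ for all $(\phi,\psi)\in T$.*

*Proof.* The expressions in (E) are built from the operations and restrictions, and $G$ commutes with both. So $G$ sends each instance of a rule to an instance of the same rule. Hence the relation "$G\phi\le G\psi$" is an entailment on $L$. It contains $\le_T$ if and only if it contains $T$. ∎

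## 4. Proof of Theorem 1

We need two facts about terms. The second is trivial for regular signatures.

**Lemma 5.** *$\mathcal F_\Sigma$ is a cwf.*

*Proof.* Let $\bar a:\Delta\to\Gamma$. We claim that $\Gamma\vdash J$ implies $\Delta\vdash J[\bar a]$, where $J$ has the form $B$ or $b:B$. Induct on the derivation. For R3, the conclusion is one of the judgements that make up $\bar a:\Delta\to\Gamma$. For R4 or R5 applied to $\bar b:\Gamma\to\Gamma_s$, the induction hypothesis and (2) give the premises of the same rule for $\bar b[\bar a]:\Delta\to\Gamma_s$.

Context maps are therefore closed under the composition $\bar b\circ\bar a=\bar b[\bar a]$. By R3 and (2) they form a category with identities $\bar x$. The empty context is terminal. By the claim and (2), the derivable judgements $\Gamma\vdash A$ and $\Gamma\vdash a:A$ form presheaves $\mathrm{Ty}$ and $\mathrm{Tm}$.

Only R2 produces nonempty contexts. So if $\Gamma=(A_1,\dots,A_n)$ is a context, its prefixes are contexts, and $A_k$ is a type over the prefix preceding it. By R3 we have the projections
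$$(x_1,\dots,x_k):\Gamma\to(A_1,\dots,A_k).$$
Substitution along a projection gives $\Gamma\vdash A_k$. Together with the last premise of R5, this shows that $\Gamma\vdash a:A$ implies $\Gamma\vdash A$. We obtain the natural map $\mathrm{Tm}\to\mathrm{Ty}$.

Finally, a context map $\Delta\to\Gamma.A$ is by definition a context map $\bar a:\Delta\to\Gamma$ followed by a term of type $A[\bar a]$. This is the required universal property, with $p=(x_1,\dots,x_n)$ and $v=x_{n+1}$. ∎

**Lemma 6.** *If $\bar a,\bar b:\Delta\to\Gamma_s$ and $s\{\bar a\}=s\{\bar b\}$, then $\bar a=\bar b$.*

*Proof.* Suppose first that each $a_j$ has only one type in $\Delta$. Write $\Gamma_s=(A_1,\dots,A_n)$. We prove $a_k=b_k$ by downward induction on $k$. This is given if $k$ is visible. Otherwise $x_k$ occurs in some $A_j$ with $j>k$. Since $a_j=b_j$, the types $A_j[\bar a]$ and $A_j[\bar b]$ coincide. Comparing them at an occurrence of $x_k$ gives $a_k=b_k$.

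It remains to show that every term has only one type in $\Delta$. Induct on a derivation for the term. A variable can be typed only by R3. If R5 gives $f\{\bar a\}:U_f[\bar a]$, then any type of this term is $U_f[\bar b]$ for a context map $\bar b$ with $f\{\bar b\}=f\{\bar a\}$. The $a_j$ have unique types by induction, so the first paragraph gives $\bar a=\bar b$. ∎

**Proof of Theorem 1.** Apply Section 3 to $\mathcal F_\Sigma$ and the presheaf
$$K=\coprod_R\mathcal F_\Sigma(-,\Gamma_R),$$
where $R$ ranges over the predicate symbols. By Lemma 6, the map $(R,\bar a)\mapsto R\{\bar a\}$ identifies $K(\Gamma)$ with the atoms in context $\Gamma$. Restriction in $K$ is substitution in atoms.

(a) The equation $L_{n+1}=K+\Phi L_n$ is the grammar of formulas, so $L(\Gamma)$ is the set of formulas in context $\Gamma$. Since $\bar a.A=(\bar a,x_{m+1})$, the definition of restriction in $\partial L$ is clause (3). Restriction in the other summands is componentwise. Thus restriction in $L$ is substitution in formulas, and the generated entailment $\le_T$ is provability. So $H_T=(L,\le_T)$ is an algebra with an entailment, that is, a hyperdoctrine.

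(b) and (c). Put $(F^*P)(\Gamma)=P(F\Gamma)$, with the connectives and order of $P$. Define restriction along $h$ to be restriction along $Fh$, and put $Q_A=Q_{FA}$. Then (N) holds because $F(Ah)=(FA)(Fh)$ and $F(h.A)=Fh.FA$. The rules (E) hold because $Fp=p$. Hence $F^*P$ is a hyperdoctrine over $\mathcal F_\Sigma$.

By definition, an $F$-based morphism $H_T\to P$ is a homomorphism $L\to F^*P$ that is monotone for $\le_T$. Lemma 3 and the Yoneda lemma give bijections
$$\{\text{homomorphisms }L\to F^*P\}\ \cong\ \{\text{natural maps }K\to F^*P\}\ \cong\ \prod_RP(F\Gamma_R),$$
whose composite sends $G$ to $(G(R\{\bar x\}))_R$. By Lemma 4, $G$ is monotone exactly when it satisfies the sequents of $T$. This proves (c), and the case $T=\emptyset$ proves (b).

(d) Models are monotone, so they satisfy all provable sequents. By (a), the identity of $H_T$ is a model, and the order of that model is $\le_T$. ∎

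## 5. Proof of Theorem 2

In this section, "symbol" means type or function symbol.

A *telescope* in $\mathcal C$ is an object $X=1.B_1.\cdots.B_n$ together with the list $(B_1,\dots,B_n)$. Let $\pi_k:X\to1.B_1.\cdots.B_k$ be the composite of projections. The *variables* of $X$ are the terms $v_k=v\pi_k$, of type $B_k\pi_{k-1}$.

The *components* of an arrow $h:Y\to X$ are $v_1h,\dots,v_nh$. They determine $h$, by $n$ uses of the universal property of context extension. The components of $\langle h,t\rangle$ are those of $h$ followed by $t$, and the components of $\pi_k$ are $v_1,\dots,v_k$.

Suppose we are given, for each symbol $s$, an object $X_s$ and a type or term $e_s$ over it, according to the kind of $s$. By Lemma 6, a derivable judgement determines its last rule and premises, so its derivation is unique. We can therefore define a partial interpretation by recursion on derivations. It sends a context $\Gamma$ to a telescope, and types and terms in $\Gamma$ to types and terms over that telescope:
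$$[\![()]\!]=1,\qquad [\![\Gamma.A]\!]=[\![\Gamma]\!].[\![A]\!],\qquad [\![x_k]\!]=v_k,\qquad [\![s\{\bar a\}]\!]=e_s[\![\bar a]\!]. \tag{4}$$

For $\bar a:\Delta\to\Gamma$, the value $[\![\bar a]\!]$ is the unique arrow $[\![\Delta]\!]\to[\![\Gamma]\!]$ with components $[\![a_k]\!]$, if one exists. The last clause of (4) requires its codomain to be $X_s$. Constructively, (4) defines a single-valued relation, and we never need to decide whether a value exists.

**Proof of (a).** Take $X_s=F\Gamma_s$ and $e_s=F(s\{\bar x\})$. Since $F$ preserves the cwf structure, it obeys the first three clauses of (4). The components of $F\bar a$ are therefore $F(x_k[\bar a])=Fa_k$. It obeys the last clause because $s\{\bar a\}=s\{\bar x\}[\bar a]$. So $[\![-]\!]$ is total and equals $F$. Thus the $X_s$ and $e_s$ determine $F$.

**Proof of (b).** Uniqueness follows from (a). For existence, take the data just used for $\Sigma$, and add $X_r=F\Gamma_r$ and $e_r=e$.

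A derivation over $\Sigma$ is also one over $\Sigma'$. By the proof of (a), the interpretation therefore agrees with $F$ on all judgements over $\Sigma$. All $\Gamma_s$ and $U_f$, including the new ones, are formed over $\Sigma$. So for all symbols of $\Sigma'$,
$$[\![\Gamma_s]\!]=X_s,\qquad e_f:[\![U_f]\!]. \tag{5}$$
It remains to show that $[\![-]\!]$ is total and is a cwf morphism.

*Substitution.* Whenever $[\![\Gamma]\!]$ is defined, its projections have the values
$$[\![(x_1,\dots,x_k)]\!]=\pi_k. \tag{6}$$
Let $E$ be a type or term in $\Gamma$, and let $\bar a:\Delta\to\Gamma$. If $[\![E]\!]$ and $[\![\bar a]\!]$ are defined, then so is $[\![E[\bar a]]\!]$, and
$$[\![E[\bar a]]\!]=[\![E]\!]\,[\![\bar a]\!]. \tag{7}$$
To see this, induct on the derivation of $E$. For a variable, (7) is the definition of $[\![\bar a]\!]$. For $E=s\{\bar b\}$, the induction hypothesis says that $[\![\bar b]\!][\![\bar a]\!]$ has components $[\![b_k[\bar a]]\!]$. Hence
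$$[\![\bar b[\bar a]]\!]=[\![\bar b]\!]\,[\![\bar a]\!], \tag{8}$$
and restricting $e_s$ along this arrow gives (7).

*Totality.* We show by induction on derivations that every judgement has a value. For $\Gamma\vdash a:A$ we also show that $[\![A]\!]$ is defined and is the type of $[\![a]\!]$. Rules R1 and R2 are immediate.

For R3, write $[\![\Gamma]\!]=1.B_1.\cdots.B_n$. The type of $v_k$ is $B_k\pi_{k-1}$. By (6) and (7), this is the value of $A_k$ in context $\Gamma$.

For R4 and R5, let $\bar a:\Delta\to\Gamma_s$ and write $[\![\Gamma_s]\!]=1.B_1.\cdots.B_n$. We construct $h_k=[\![(a_1,\dots,a_k)]\!]$, starting from the unique arrow $h_0:[\![\Delta]\!]\to1$. By the induction hypothesis and (7), the term $[\![a_k]\!]$ has type $B_kh_{k-1}$. So we can put
$$h_k=\langle h_{k-1},[\![a_k]\!]\rangle.$$
By (5), the value $e_sh_n$ is defined. In the case R5, its type is $[\![U_s]\!]h_n=[\![U_s[\bar a]]\!]$, by (5) and (7).

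*Preservation of structure.* The interpretation is now total and respects typing. It is natural by (7). Applying (7) to components gives (8) for all composable context maps. It preserves identities and $p$ by (6), and it preserves $1$, context extension and $v$ by (4). It is therefore a cwf morphism extending $F$, and $[\![r\{\bar x\}]\!]=e$. ∎

## 6. Comparison with the original proof

| Task | In [P] | Here |
|---|---|---|
| Substitution preserves formulas and is functorial | Induction on formulas (Lemma 8.4), with functoriality left implicit | $L$ is a union of presheaves |
| Beck–Chevalley conditions | Calculation in the syntax (§8.1) | The injection $\Phi L\to L$ is natural |
| Existence, uniqueness and naturality of the interpretation | A recursion and two inductions by cases (Theorems 8.8, 8.9) | The equation $G=[g,\alpha\circ\Phi G]$ and the Yoneda lemma |
| Soundness | Verification rule by rule (Theorem 8.10) | The inverse image of an entailment is an entailment |
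| Specifying structures | Grading by derivation height, Lemma 6.1, Theorem 6.2, and two constructions by approximation | The single recursion (4) |

The inductions on formulas are replaced by one induction on $n$ in Lemma 3, and the induction on logical derivations by the minimality of $\le_T$. Neither has cases. At Palmgren's level of generality, soundness and completeness need only Lemmas 3–5 and the identifications in Section 4: for completeness alone one may take $K$ to be the presheaf of atoms, and for regular signatures Lemma 6 is trivial.

## References

[Ac] P. Aczel, *Predicate logic over a type setup*, talk, Barcelona, 2008.

[Ad] J. Adámek, Free algebras and automata realizations in the language of categories, *Comment. Math. Univ. Carolinae* 15 (1974), 589–602.

[Aw] S. Awodey, Natural models of homotopy type theory, *Math. Structures Comput. Sci.* 28 (2018), 241–286; arXiv:1406.3219.

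[BH] C. Bardomiano Martínez and S. Henry, *Homotopy languages*, arXiv:2510.02607 (2025).

[Be] J. F. Belo, Dependently sorted logic, in *TYPES 2007*, LNCS 4941, Springer, 2008, 33–50.

[BCDE] M. Bezem, T. Coquand, P. Dybjer and M. Escardó, *A note on generalized algebraic theories and categories with families*, arXiv:2012.08370 (2020).

[D] P. Dybjer, Internal type theory, in *Types for Proofs and Programs*, LNCS 1158, Springer, 1996, 120–134.

[FPT] M. Fiore, G. Plotkin and D. Turi, Abstract syntax and variable binding, in *Proc. LICS 1999*, 193–202.

[M] M. Makkai, *First order logic with dependent sorts, with applications to category theory*, preprint, 1995.

[P] E. Palmgren, Categories with families and first-order logic with dependent sorts, *Ann. Pure Appl. Logic* 170 (2019), 102715; arXiv:1605.01586. Numbering follows the version dated June 29, 2019.

[S] T. Streicher, *Semantics of Type Theory*, Birkhäuser, 1991.
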